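\documentclass[american,twocolumn,prl,floatfix]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{babel}

\begin{document}

\title{Sub-yoctosecond photon pulses from radially expanding quark-gluon plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Heavy-ion collisions have been predicted to emit single and double photon
pulses on the yoctosecond scale, using models without transverse motion. We
derive the exact pulse envelope for a scale-invariant quark-gluon plasma that
also expands radially (Gubser flow), with the leading-logarithmic emission rate
and an arbitrary history of oblate momentum anisotropy. If the isotropization
time $\tau_{\rm iso}$ does not exceed the transverse size $R$, the hard-photon
pulse has exactly one peak. The threshold is sharp: for every
$\tau_{\rm iso}>R$ there are histories that give double pulses. Their largest
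delay at high photon energy and emission angle $\theta$ is
$(\tau_{\rm iso}^2-R^2)\sin\theta/(2\tau_{\rm iso})$. At forward angles,
durations and delays in this model reach about $0.1$~ys.
\end{abstract}

\maketitle

Each reduction in the duration of light pulses has opened a new class of
processes to observation in real time. Attosecond pulses resolve the motion of
electrons~\cite{Hentschel,Krausz}, and several schemes aim at the zeptosecond
range~\cite{Kaplan,Gordienko}. Dynamics inside a hadron calls for pulses of a
yoctosecond or less ($1~\mbox{ys}\approx0.3$~fm/c), preferably in pairs with a
known delay.

Ipp, Keitel, and Evers identified the quark-gluon plasma (QGP) as a source on
this scale~\cite{IKE}. They integrated the photon rate numerically over a
plasma that first streams freely along the beam axis and then becomes isotropic
at a time $\tau_{\rm iso}$~\cite{Martinez}. For small overlap regions, late
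isotropization, and forward angles, they found two peaks with a delay set by
$\tau_{\rm iso}$. Ipp and Somkuti showed how this structure would appear in
photon intensity correlations~\cite{Somkuti}. Both works neglect the transverse
expansion, and Ref.~\cite{IKE} leaves open whether it strengthens or weakens
the double peak. The question matters because the plasmas in which the effect
was seen are only a few fm wide, while $\tau_{\rm iso}=2$~fm/c. Transverse flow
has since been included in numerical studies of photon
correlations~\cite{Frodermann,Garcia}. Gubser's analytic
flow~\cite{Gubser,Yarom} has been extended to anisotropic
plasmas~\cite{Denicol,Nopoush} and applied to photon
spectra~\cite{Paquet,Naik}. To our knowledge, none of these works gives the
envelope at the detector or a condition for a second peak.

In this Letter, we obtain the envelope analytically for Gubser flow, leaving
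the pre-equilibrium history free. We show that double pulses are possible if
and only if $\tau_{\rm iso}$ exceeds the transverse size of the plasma, and we
determine their largest delay at high photon energy. We also show that the
emission angle only rescales the time axis at fixed transverse momentum, so
that single and double pulses can be compressed well below one yoctosecond.

The role of transverse motion can be understood as follows. A hard photon is
mostly produced by the conversion of a quark that already moves towards the
detector at the speed of light. Its arrival time then does not depend on when
the conversion occurs. Photons from the entire free-streaming stage thus arrive
together, whereas a model without transverse motion spreads them over the
duration of that stage. Collisions do not delay the partons on average either.
For a massless particle, $p\cdot x$ is the energy times the arrival time at a
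distant detector. It is constant in flight, and its sum is unchanged by a local
collision. A late burst of emission therefore need not produce a late pulse.

We use $\hbar=c=k_{\rm B}=1$ and start with an arbitrary boost-invariant
source~\cite{Bjorken} with emission rate $S=\omega\,dN/(d^4x\,d^3k)$. Write
$t=\tau\cosh\eta$ and $z=\tau\sinh\eta$. A photon with direction
$(\sin\theta,0,\cos\theta)$ has transverse momentum $k_T=\omega\sin\theta$ and
rapidity $Y$, where $\tanh Y=\cos\theta$. Relative to a light signal from the
center of the collision, it arrives at
\[
t_d=t-x\sin\theta-z\cos\theta=[\tau\cosh(\eta-Y)-x]\sin\theta .
\]
At fixed $k_T$, the rate depends on $\eta$ and $Y$ only through $\eta-Y$.
Shifting $\eta$ gives
\begin{align}
\frac{\omega\,dN}{d^3k\,dt_d}&=\frac{1}{\sin\theta}\,
F\!\left(\frac{t_d}{\sin\theta}\right),\label{eq:angle}\\
F(u)&=\int dt\,dy\,dz\;S(t,t-u,y,z)\big|_{\mathbf{k}=(k_T,0,0)} .\nonumber
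\end{align}
The pulse at angle $\theta$ is the midrapidity pulse of the same $k_T$,
compressed by $\sin\theta$. This is the time-domain form of the boost to the
longitudinally comoving frame used in interferometry~\cite{Wiedemann}. It holds
for any rate, geometry, and transverse flow. In particular, the preference for
intermediate angles discussed in Ref.~\cite{IKE} disappears if $k_T$ is held
fixed.

For the transverse dynamics we take the symmetry of
Refs.~\cite{Gubser,Yarom}. The state of the plasma, in units of $\tau$, then
depends only on the variable $\rho$ defined by
\begin{equation}
\sinh\rho=\frac{\tau^2-x^2-y^2-R^2}{2R\tau},\qquad C\equiv\cosh\rho ,
\label{eq:rho}
\end{equation}
and the flow velocity is $U_\mu=\tau\partial_\mu\rho$. The length $R$ is the
transverse size, and $\tau=Re^\rho$ on the beam axis. In the local rest frame,
gluons have the spheroidal distribution~\cite{RS}
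$f=\exp[-(p^2+\xi p_L^2)^{1/2}/\Lambda]$, with longitudinal momentum $p_L$,
anisotropy $\xi(\rho)\geq0$, and hard scale $\Lambda=\hat\Lambda(\rho)/\tau$.
Quarks have the distribution $\zeta f$ with $0<\zeta(\rho)\leq1$. To leading
logarithmic order, Compton scattering and annihilation give
$S\propto f_q(\mathbf{p})\int d^3p'\,(f_g+f_q)/p'$, where $\mathbf{p}$ is the
local photon momentum~\cite{Kapusta,Berges}. Hence
\begin{equation}
S=g\mu\Lambda^2f(\mathbf{p}),\qquad
\mu=\frac{\zeta(1+\zeta)}{2}\,\frac{\arctan\sqrt\xi}{\sqrt\xi},
\label{eq:rate}
\end{equation}
with a constant $g\propto\alpha\alpha_s\ln(1/\alpha_s)$.

The plasma is formed at $\rho_0=\ln(\tau_0/R)<0$. It is in local equilibrium
($\xi=0$, $\zeta=1$) from $\rho_1=\ln(\tau_{\rm iso}/R)\geq\rho_0$ on. The
times $\tau_0$ and $\tau_{\rm iso}$ refer to the axis, and the dilute outer
parts follow later. Between $\rho_0$ and $\rho_1$, the functions $\xi$,
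$\zeta$, and $\hat\Lambda>0$ may be any piecewise continuous functions that
conserve energy. We call such a choice a history. With energy density
$\mathcal{E}$ and transverse pressure $P_T$, energy conservation
reads~\cite{Nopoush}
\begin{equation}
\frac{d}{d\rho}\ln\left(C^4\tau^4\mathcal{E}\right)
=2\left(1-\frac{P_T}{\mathcal{E}}\right)\tanh\rho .
\label{eq:energy}
\end{equation}
Here $\mathcal{E}$ is the equilibrium value at temperature $\Lambda$, reduced
by the factor $\int_0^1dv\,(1+\xi v^2)^{-2}\leq1$ and by any missing quarks. In
equilibrium the solution is $\hat\Lambda=RT_RC^{-2/3}$. The constant $T_R$ is
fixed by the final multiplicity, and for $\tau_{\rm iso}\leq R$ it is the
central temperature at $\tau=R$. An ideal plasma with a central temperature of
$845$~MeV at $0.088$~fm/c, the LHC scales of Ref.~\cite{IKE}, has
$T_R\approx0.15$~GeV for $R=4.3$~fm and $0.24$~GeV for $R=1$~fm. We write
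$\kappa=k_T/(2T_R)$.

For this model, the envelope vanishes for $u<R\sinh\rho_0$ and is afterwards
given by
\begin{equation}
F(u)=R\int_{\rho_0}^{\chi}d\rho\;w(\rho)\,J(\rho,A),
\label{eq:F}
\end{equation}
where $u=R\sinh\chi$, $A=1+u^2/R^2$, and
\begin{multline}
J=\int_0^\infty\!d\psi\int_{-\pi/2}^{\pi/2}\!d\phi\,
\exp\Big[-\beta A\cosh\psi\cos\phi\\
-\beta C^2\Big(\cosh\psi+\frac{\xi}{\cosh\psi}\Big)
\frac{\sin^2\phi}{\cos\phi}\Big].
\label{eq:J}
\end{multline}
The weight is $w=2g\mu C\hat\Lambda^2$, and $\beta=k_TR/(2C\hat\Lambda)$. In
equilibrium, $w=2gR^2T_R^2C^{-1/3}$ and $\beta=\kappa C^{-1/3}$. Every slice of
constant $\rho$ thus contributes a positive superposition of Gaussians in $u$
that are all centered at $u=0$, however late the slice is. The only asymmetry
in time is that a slice becomes visible at $u=R\sinh\rho$. The equilibrated
plasma becomes visible at
\begin{equation}
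u_1=R\sinh\rho_1=\frac{\tau_{\rm iso}^2-R^2}{2\tau_{\rm iso}} .
\label{eq:u1}
\end{equation}
We will deduce three properties of the pulse.

(i) If $\tau_{\rm iso}\leq R$, it has exactly one maximum, for every history,
every angle, and every $k_T\geq T_R$.

(ii) All maxima lie in a range $0<u\leq u_*$ that does not depend on the
history, and $u_*\to\max(0,u_1)$ for $k_T/T_R\to\infty$.

(iii) For every $\tau_{\rm iso}>R$, there are histories and arbitrarily large
$k_T$ for which two maxima of equal height occur, with a delay that approaches
$u_1\sin\theta$. Thus neither the threshold in (i) nor the limit in (ii) can be
improved.

To derive Eq.~(\ref{eq:F}), we set $R=1$ and $s^2=y^2+z^2$. On the photon path
$x=t-u$, Eq.~(\ref{eq:rho}) and its time derivative read
\begin{align}
A+s^2&=2(ut-\tau\sinh\rho),\nonumber\\
2C\tau^2\,d\rho/dt&=2(u\tau-t\sinh\rho).\label{eq:path}
\end{align}
The squares of the right-hand sides differ by $4z^2(C^2-A)$. Therefore
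$2C\tau^2d\rho/dt=W_{C^2}$, where
\begin{equation}
W_a^2=(A+s^2)^2+4(a-A)z^2 .
\label{eq:W}
\end{equation}
We have $W_a\geq2\sqrt a\,|z|$. For $a\geq1$ we also have $W_a\geq1+y^2$,
because $W_1^2=[1+y^2+(z-u)^2][1+y^2+(z+u)^2]$. Hence $d\rho/dt$ never
vanishes, and $\rho$ rises from $-\infty$ at $t=|z|$ to $\chi$ at
$t\to\infty$. The local photon momentum has
$p=k_T\tau\,d\rho/dt=k_TW_{C^2}/(2C\tau)$ and $|p_L|=k_T|z|/\tau$. Replacing
$t$ by $\rho$ in Eq.~(\ref{eq:angle}) gives Eq.~(\ref{eq:F}) with
\begin{equation}
J=\int dy\,dz\,\frac{\exp[-\beta W_{(1+\xi)C^2}]}{W_{C^2}} .
\label{eq:Jyz}
\end{equation}

Two standard integrals of the Bessel function $K_0$~\cite{GR} turn this into
Eq.~(\ref{eq:J}). The first is
$\int_0^\infty dv\,K_0(\sqrt{m^2+v^2n^2})=\pi e^{-m}/(2n)$. With $v=\sinh\psi$,
and since $W_a^2$ is linear in $a$, it gives
\[
J=\frac{2\beta}{\pi}\int_0^\infty\!d\psi\,\cosh\psi
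\int dy\,dz\,K_0(\beta W_a\cosh\psi),
\]
where $a=C^2(1+\xi/\cosh^2\psi)$. The second is
\[
K_0(\lambda W_a)=\frac12\int_{-\infty}^\infty\!dv\,
e^{-\lambda[(A+s^2)\cosh v+2z\sqrt{A-a}\,\sinh v]},
\]
which also holds for imaginary $\sqrt{A-a}$. The integral over $y$ and $z$ is
now Gaussian. With $\sinh v=\tan\phi$, the result is
\[
\int dy\,dz\,K_0(\lambda W_a)=\frac{\pi}{2\lambda}\int d\phi\,
e^{-\lambda(A\cos\phi+a\sin^2\phi/\cos\phi)},
\]
and Eq.~(\ref{eq:J}) follows for $\lambda=\beta\cosh\psi$.

One special case is needed below. Let $\xi=0$, differentiate
Eq.~(\ref{eq:Jyz}) with respect to $A$, and then set $C^2=A$. Here $W=A+s^2$,
and the average of $\partial_AW$ over a circle of constant $s$ is $A/W$. In
terms of $E_n(Z)=\int_1^\infty dv\,v^{-n}e^{-Zv}$, we find
\begin{equation}
J=\pi E_1(\beta A),\qquad -\partial_AJ=\frac{\pi}{A}D(\beta A),
\label{eq:diag}
\end{equation}
with $D(Z)=ZE_2+E_3=e^{-Z}-E_3$. From $E_3\leq e^{-Z}/2$, $E_3<E_2$, and
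$ZE_1=e^{-Z}-E_2$, it follows that $D\geq e^{-Z}/2$ and $ZE_1<D<e^{-Z}$.

The positions of the peaks follow from
\begin{equation}
\frac{dF}{d\chi}=B-H\sinh2\chi ,
\label{eq:slope}
\end{equation}
where $B=w(\chi)J(\chi,A)$ and $H=-\int_{\rho_0}^\chi d\rho\,w\,\partial_AJ$.
Both are positive by Eq.~(\ref{eq:J}), so the pulse rises up to $u=0$ for every
history. Now let $\chi>\rho_+\equiv\max(0,\rho_1)$. Then $B=\pi w(\chi)E_1(X)$
with $X=\kappa A^{5/6}$. To bound $H$ from below, we keep only the slices
$\rho_+\leq\rho\leq\chi$. They have $w(\rho)\geq w(\chi)$ and, by convexity of
$\ln\cosh\rho$, $\beta A\leq X\exp[(\chi-\rho)\tanh\chi/3]$. Raising $C^2$ to
$A$ in Eq.~(\ref{eq:J}) at fixed $\beta$ lowers $-\partial_AJ$, so
Eq.~(\ref{eq:diag}) gives $-\partial_AJ\geq\pi e^{-\beta A}/(2A)$. Integration
over $\rho$ yields
\[
\frac{H\sinh2\chi}{B}\geq3\left[1-\frac{E_1(Xe^\Delta)}{E_1(X)}\right]
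\geq3\left(1-e^{-X\Delta}\right),
\]
where $\Delta=(\chi-\rho_+)\tanh\chi/3$, and we used that $e^ZE_1(Z)$
decreases. The pulse therefore falls wherever
\begin{equation}
\kappa A^{5/6}(\chi-\rho_+)\tanh\chi>3\ln(3/2)\approx1.22 .
\label{eq:fall}
\end{equation}
The left-hand side increases with $\chi$, and the point of equality tends to
$\rho_+$ as $\kappa\to\infty$. This proves (ii).

To count the peaks, we need a bound on the curvature of $J$ that is uniform in
the anisotropy. The substitution $v=\cosh\psi\cos\phi$ gives
$J=\int_0^\infty dv\,n(v)e^{-\beta Av}$ with $n\geq0$. For $v>1$,
\[
n(v)=\int_{-\pi/2}^{\pi/2}\!d\phi\,
\frac{e^{-\beta C^2v\tan^2\phi}}{\sqrt{v^2-\cos^2\phi}}\;e^{-2h\sin^2\phi},
\]
where $2h=\beta C^2\xi/v$. Differentiation shows that
$vn'/n<-1+2h\langle\sin^2\phi\rangle$, with the average taken over this
integrand. The first factor of the integrand decreases with $|\phi|$, so
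omitting it raises the average. Thus
\[
2h\langle\sin^2\phi\rangle\leq h\left[1-I_1(h)/I_0(h)\right]<1 ,
\]
where the last step uses Amos' inequality
$I_1(h)/I_0(h)\geq h/(1+\sqrt{1+h^2})$~\cite{Amos}. So $n$ decreases for
$v>1$. The ratio $A\,\partial_A^2J/(-\partial_AJ)$ equals $Z=\beta A$ times the
mean of $v$ with weight $v\,n(v)e^{-Zv}$. This mean increases if we discard
$v<1$, and again if we then replace $n$ by a constant. The remaining integrals
are elementary and give
\begin{equation}
\frac{A\,\partial_A^2J}{-\partial_AJ}\leq Z+1+\frac{1}{Z+1} .
\label{eq:curv}
\end{equation}

Let now $\tau_{\rm iso}\leq R$ and $\kappa\geq1/2$. Since $P_T<\mathcal{E}$,
Eq.~(\ref{eq:energy}) shows that $C^4\tau^4\mathcal{E}$ is smallest at
$\rho=0$, where the plasma is in equilibrium. As $\mathcal{E}/\Lambda^4$ never
exceeds its equilibrium value, $C\hat\Lambda\geq T_R$, and so
$\beta\leq\kappa$ on every slice. The right-hand side of Eq.~(\ref{eq:curv})
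increases with $Z$ and is therefore at most $\kappa A+5/3$. For $\chi>0$,
Eq.~(\ref{eq:slope}) gives
\begin{multline*}
\frac{d^2F}{d\chi^2}=\frac{dB}{d\chi}-2H\cosh2\chi
-\frac{\pi w(\chi)}{A}D(X)\sinh2\chi\\
+\sinh^22\chi\int_{\rho_0}^\chi d\rho\,w\,\partial_A^2J .
\end{multline*}
Consider a stationary point, where $H\sinh2\chi=B$, and multiply by
$A/(B\sinh2\chi)$. Since $B\propto A^{-1/6}E_1(X)$, the first term becomes less
than $-1/6-5X/6$. The second equals $-1-1/(2u^2)$, the third is less than $-X$,
and the fourth is at most $A^{1/6}X+5/3$. In total,
\begin{equation}
\frac{A}{B\sinh2\chi}\frac{d^2F}{d\chi^2}
<\frac12-\frac{1}{2u^2}-\Big(\frac{11}{6}-A^{1/6}\Big)X .
\label{eq:second}
\end{equation}
For $0<u<3/2$ we have $A^{1/6}<1.22$ and $X\geq1/2$, so the right-hand side is
below $5/18-3/10<0$. Every stationary point in this range is a strict maximum,
and there can be only one. At $u=3/2$ we have $A^{5/6}>2.67$, $\chi>1.19$, and
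$\tanh\chi>0.83$. The left-hand side of Eq.~(\ref{eq:fall}) then exceeds $1.3$,
and the pulse falls from there on. This proves (i). However strongly the
emission is suppressed and restored before $\rho=0$, the detector sees no dip.

For $\tau_{\rm iso}>R$, the mechanism of Ref.~\cite{IKE} does survive the
radial expansion. Write $C_i=\cosh\rho_i$ and let
$\tau_0\tau_{\rm iso}\leq R^2$, so that $C_0\geq C_1$. For $\rho<\rho_1$, take
$1+\xi=C_0^2/C^2$ with constant $\zeta$ and constant $Q=C\hat\Lambda$. Then
$f=\exp(-\beta_0W_{C_0^2})$ with $\beta_0=k_T/(2Q)$ is constant along each
path. This is free streaming in all three directions from an isotropic initial
state. At $\rho_1$ the plasma equilibrates suddenly. We keep $T_R$, and thus
the final multiplicity, fixed. Continuity of $\mathcal{E}$ then determines $Q$
and implies $\beta_0<\kappa$.

We split $F=F_1+F_2$ into the contributions from before and after $\rho_1$. By
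Eq.~(\ref{eq:J}), $F_1$ decreases to zero for $u\geq u_1$. The part $F_2$ does
not depend on $\tau_0$ or $\zeta$. It vanishes for $u\leq u_1$ and is positive
afterwards. Its slices have $A\geq C^2$, so $J\leq\pi E_1(\kappa C^{5/3})$ by
Eq.~(\ref{eq:diag}). Hence $F_2\to0$ at late times by dominated convergence,
and
\begin{equation}
F_2\leq\mbox{const}\times E_1\big(\kappa C_1^{5/3}\big).
\label{eq:F2}
\end{equation}

First take $\zeta=1$, as in Ref.~\cite{IKE}, and an early formation time,
$C_0\to\infty$. The reduction factor of $\mathcal{E}$ at $\rho_1$ is
asymptotically $\pi C_1/(4C_0)$. Therefore $Q\propto C_0^{1/4}$ and
$\beta_0\propto\kappa C_0^{-1/4}$. For $1/2\leq\kappa\leq2\ln C_0$, we have
$\beta_0\to0$ and $\ell\equiv\beta_0C_0\to\infty$ uniformly. Put $z=z'/(2\ell)$
in Eq.~(\ref{eq:Jyz}). By the bounds below Eq.~(\ref{eq:W}), the integrand is
at most $e^{-|z'|}/\max(1+y^2,C|z'|/\ell)$, and it tends to $e^{-|z'|}/(A+y^2)$
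for $C/\ell\to0$. Thus $\ell J\to\pi/\sqrt A$ for $C/\ell\to0$, while
$\ell J\leq\mbox{const}\times\min(1,\sqrt{\ell/C})$ on all slices. The weight
$w$ is at most $\pi gQ^2/C_0$ and approaches this value for $C\ll C_0$. The
slices with $C<\ell$ cover a range $\ln\ell+O(1)$ in $\rho$. Uniformly for
bounded $u$, we obtain
\begin{equation}
F_1(u)=\frac{\pi^2gQ^2\ln\ell}{\ell\,C_0}
\left[\frac{1}{\sqrt{1+u^2}}+o(1)\right].
\label{eq:F1}
\end{equation}
The prefactor is of order $C_0^{-5/4}\ln C_0/\kappa$ and tends to zero. At any
fixed $\kappa\geq1/2$ and small enough $\tau_0$, the flux $F(u_1)$ is therefore
below both $F(0)$ and $\max F_2$, and there is a peak on each side of $u_1$.

The photon energy controls their relative height. At $\kappa=1/2$ the later
peak is the higher one. At $\kappa=2\ln C_0$, Eq.~(\ref{eq:F2}) gives
$F_2=O(C_0^{-2})$, and the flux is highest before $u_1$. By continuity, the two
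heights are equal at some intermediate $\kappa$. This value diverges with
$C_0$, since $F_1\to0$. The peaks then approach $u=0$ by Eq.~(\ref{eq:F1}) and
$u=u_1$ by (ii), which proves (iii). The flux at $u_1$, relative to the peak
height, tends to
\begin{equation}
\frac{1}{C_1}=\frac{2R\tau_{\rm iso}}{R^2+\tau_{\rm iso}^2} ,
\end{equation}
so this dip closes precisely at the threshold $\tau_{\rm iso}=R$.

A plasma that is initially poor in quarks can separate the two pulses
completely, even at fixed $\tau_0$. For $0\leq u\leq u_1$ we have
$W_{C_0^2}\geq A+s^2$, so $J\leq\pi e^{-\beta_0A}/\beta_0$. At $u=0$, both
functions $W$ in Eq.~(\ref{eq:Jyz}) are at most $1+2C_0^2s^2$, so
$J\geq\pi E_1(\beta_0)/(2C_0^2)$. For $\kappa\to\infty$ this gives
$F_1(u)/F_1(0)=O(e^{-\beta_0u^2})$, where $\beta_0/\kappa$ stays away from zero
for all $\zeta$. For $\zeta=1$ the first pulse dominates by
Eq.~(\ref{eq:F2}), whereas $F_1\to0$ for $\zeta\to0$. An intermediate $\zeta$
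gives equal peaks, again with limiting delay $u_1\sin\theta$, and now with
exponentially small flux between them. The price is a quark abundance that also
decreases exponentially with $k_T$.

The shape of a single pulse is simplest for an ideal plasma with
$\tau_{\rm iso}=\tau_0\to0$ and $\kappa\gg1$. Equation~(\ref{eq:J}) becomes
$J=\int d\phi\,K_0[\beta(A\cos\phi+C^2\sin^2\phi/\cos\phi)]\leq\pi K_0(\beta)$,
so any bounded range of $\rho$ is exponentially suppressed. This includes the
whole asymmetry $F(u)-F(-u)$, which comes from $|\rho|<|\chi|$. On the early
slices we substitute $C=(\kappa/\beta)^3$ and $\phi=v/C$. The argument of $K_0$
is at least $\beta(1+v^2/2)$ for $C^2\geq2$, and dominated convergence gives
$\kappa^4F\to6gT_R^2\int dv\int d\beta\,\beta^3K_0[\beta(A+v^2)]$. Restoring
$R$,
\begin{equation}
F(u)\simeq\frac{120\pi gR^3T_R^6}{k_T^4}
\left(1+\frac{u^2}{R^2}\right)^{-7/2}.
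\label{eq:ideal}
\end{equation}
The full width at half maximum at the detector is $0.94\,R\sin\theta$,
independent of the temperature and lifetime of the plasma.

These statements are exact within the model, whose limitations should be kept
in mind. We used Boltzmann statistics and the leading-logarithmic rate, and we
neglected viscosity after $\tau_{\rm iso}$, as well as the prompt and jet
photons discussed in Ref.~\cite{IKE}. The profile is round, so the
almond-shaped regions of that work have no unique value of $R$. Scale
invariance also excludes hadronization. Stopping the emission below a
temperature $T_C$ does not change Eq.~(\ref{eq:ideal}). Indeed,
Eq.~(\ref{eq:path}) gives $p\geq k_T/2$ on all slices with
$\sinh\rho\leq-1-2|u|/R$. The flux removed from them is at most
$e^{-k_T/(4T_C)}$ times the flux at $k_T/2$, and the other slices are
exponentially suppressed anyway. We have not, however, established (i)--(iii)
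with such a cut. It would strongly affect the second pulse, which comes from
$\rho>0$, because $T_R$ is comparable to $T_C$ at the LHC. The examples in
(iii) are also asymptotic. They show that the threshold is sharp, but not that
double pulses occur at present colliders. The condition $\tau_{\rm iso}>R$
directs a search for them to the smallest collision systems.

Finally, we estimate the accessible time scales. At $Y=4$, or
$\theta\approx2^\circ$, within the detector range considered in
Ref.~\cite{Somkuti}, the compression factor is $1/\sin\theta\approx27$.
Equation~(\ref{eq:ideal}) then gives a duration of $0.5$~ys for $R=4.3$~fm,
which is typical of central heavy-ion collisions~\cite{Gubser}, and $0.11$~ys
for $R=1$~fm. For $R=1$~fm and $\tau_{\rm iso}=2$~fm/c, the limiting delay is
$0.09$~ys. Independently of our transverse model, any envelope found at
$\theta=\pi/8$, the smallest angle in Ref.~\cite{IKE}, reappears here ten times
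shorter at ten times the photon energy. The photon number per unit rapidity is
unchanged, so the power per unit rapidity exceeds its midrapidity value by
$1/\sin^2\theta\approx750$. The compression ends where boost invariance fails,
and it is limited in any case by the thickness of the contracted nuclei, which
corresponds to about $0.02$~ys at the LHC.

In conclusion, we have calculated the photon pulse of a QGP that expands in all
three directions, for an arbitrary pre-equilibrium history in Gubser flow. In
this setting the effect of the transverse expansion on the double peak has a
definite answer. For $\tau_{\rm iso}\leq R$, no history produces a second
hard-photon peak. For $\tau_{\rm iso}>R$, double pulses are possible, but their
delay at high energy is less than half of $\tau_{\rm iso}\sin\theta$. The
transverse momentum selects the shape of the pulse and the emission angle sets
its time scale, which can be well below one yoctosecond.

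\end{document}
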